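# The smallest singular value of sparse Bernoulli matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $n\times n$ matrices $M_n$ with independent Bernoulli($p$) entries, where $p=p_n$ is at most a small universal constant. For all $t\ge0$ we prove
$$\mathbb P\{s_{\min}(M_n)\le t\sqrt{p/n}\}\le Ct+(1+o(1))\,\mathbb P\{M_n\text{ has a zero row or column}\}.$$
The scale is optimal: if $pn-\ln n\to\infty$, then the normalized smallest singular value has the same limit law as for Gaussian matrices. In that range we also determine the second term of the singularity probability.

## 1. Introduction

The study of singular discrete random matrices began with Komlós [K]. For random sign matrices, Kahn, Komlós and Szemerédi [KKS] proved that singularity is exponentially unlikely, and Tikhomirov [T] found the exponential rate. The leading term is now known for every fixed finitely supported entry distribution. Jain, Sah and Sawhney [JSS] treated non-uniform distributions, and Hu, Song and Wu [HSW] treated uniform ones.

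Here the distribution varies with $n$. Throughout, $M_n$ has independent Bernoulli($p$) entries, $q=1-p$, and $\mathcal Z$ is the event that $M_n$ has a zero row or column. Our starting point is the following result.

**Theorem (Litvak–Tikhomirov [LT]).** *If $C\ln n/n\le p\le C^{-1}$, with $C$ a large universal constant, then $M_n$ is singular with probability $(2+o(1))nq^n$, and*
$$\mathbb P\{s_{\min}(M_n)\le t\,e^{-3\ln^2(2n)}\}\le t+(2+o(1))nq^n,\qquad t>0.$$

Huang [H] extended this to $pn\ge\ln n$, with $(1+o(1))\mathbb P(\mathcal Z)$ as the last term, and raised the scale to $n^{-1+o(1)}(pn)^{-7}$. A different estimate is available if one gives up the exact singularity term.

**Theorem (Basak–Rudelson [BR2]).** *If $pn\ge\ln(1/p)$ and $p\le1/2$, then for universal $C,c>0$,*
$$\mathbb P\Big(\Big\{s_{\min}(M_n)\le ct\,e^{-C\ln(1/p)/\ln(pn)}\sqrt{p/n}\Big\}\setminus\mathcal Z\Big)\le t+n^{-c},\qquad t>0.$$

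The expected scale is $\sqrt{p/n}$. To our knowledge it was previously established only for $pn\ge n^{\alpha}$ with fixed $\alpha>0$ [BR1, BR2]. In combination with the exact singularity term, it was known only for fixed $p$ [JSS]. Our main result gives both for all small $p$.

**Theorem 1.1.** *For some universal constants $C,c>0$, all $0<p\le c$ and all $t\ge0$,*
$$\mathbb P\{s_{\min}(M_n)\le t\sqrt{p/n}\}\le Ct+(1+o(1))\,\mathbb P(\mathcal Z),\tag{1.1}$$
*where $o(1)\to0$ as $n\to\infty$, uniformly in $p$ and $t$. If in addition $pn-\ln n\to\infty$, then*
$$\mathbb P\{M_n\text{ is singular}\}=\mathbb P(\mathcal Z)+(1+o(1))\,n(n-1)\big((p^2+q^2)^n-q^{2n}\big).\tag{1.2}$$

In the range of (1.2) one has $\mathbb P(\mathcal Z)=(2+o(1))nq^n$, so both parts of the theorem of [LT] are strengthened. For fixed $p$, formula (1.2) is contained in [JSS].

We derive Theorem 1.1 from a statement valid to every exponential order. Let $\mathcal D_k$ be the event that some set of at most $k$ columns, or of at most $k$ rows, is linearly dependent.

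**Theorem 1.2.** *Given $R\ge1$, there exist $k,n_0\in\mathbb N$ and $C,c>0$ such that for $n\ge n_0$, $0<p\le c$ and $t\ge0$,*
$$\mathbb P\big(\{s_{\min}(M_n)\le t\sqrt{p/n}\}\setminus\mathcal D_k\big)\le Ct+e^{-Rpn}.$$

The principle that small dependent sets determine the rank of a sparse random matrix, with probability $1-o(1)$, goes back to Costello and Vu [CV].

Our last theorem shows that neither the scale nor the linear dependence on $t$ in (1.1) can be improved.

**Theorem 1.3.** *For some universal $c>0$, if $p\le c$ and $pn-\ln n\to\infty$, then for every $t\ge0$,*
$$\mathbb P\{s_{\min}(M_n)\le t\sqrt{pq/n}\}\longrightarrow1-e^{-t-t^2/2}.$$

This law was found by Edelman [E] for Gaussian matrices. Tao and Vu [TV2] proved its universality in the dense case, and Che and Lopatto [CL] proved it for $pn\ge n^\alpha$. The condition $pn-\ln n\to\infty$ is necessary, since otherwise $\mathbb P(\mathcal Z)$ does not tend to zero.

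Section 2 outlines the argument, and Section 3 contains the tools. Sections 4 and 5 show that almost null vectors of $M_n$ are spread. Theorems 1.1 and 1.2 are proved in Section 6, and Theorem 1.3 in Section 7. Section 8 lists two problems.

## 2. Overview of the proof

We use the invertibility-via-distance method of Rudelson and Vershynin [RV], and take the arithmetic information about normal vectors from [LT]. To reach the scale $\sqrt{p/n}$, one must show that an almost null unit vector has a constant proportion of coordinates of order $n^{-1/2}$. The papers [BR1, BR2, LT, H] compare coordinates through a sequence of sparsity levels and lose a factor at each level.

We instead bound the diagonal of the resolvent of $M_n^\top M_n$, at a spectral scale containing about $pn$ singular values. Descending through spectral scales is the standard method for proving local laws; see [ESY], and [HKM, ADK, HK] for Erdős–Rényi graphs. We need only constant-factor bounds, but with failure probability $e^{-Rpn}$. Two observations provide them.

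* A positive quadratic form in a sparse Bernoulli vector satisfies a small ball inequality (Lemma 3.3) that involves only its norm and lower bounds on part of its diagonal.
* One very large diagonal entry of the resolvent forces either $\mathcal D_k$ or a connected set of $k$ exceptional columns. The latter is very unlikely when $k$ is large.

It follows that almost null vectors have coordinates $O(\sqrt p)$ outside a small set. A single net argument, of the kind used in [BR1], then shows that they are spread. For Theorem 1.3 we continue to smaller spectral scales and apply the sampling method of [TV2].

## 3. Preliminaries

### 3.1. General notation

Write $M=M_n$, $d=pn$ and $X=M/\sqrt d$. The $j$-th column of $M$ is $M_j$, and $M_J$ is the submatrix with columns in $J$. For a vector $x$, we write $x_J$ for its coordinate projection and $x^*$ for the non-increasing rearrangement of $(|x_i|)$. The all-ones vector is $\mathbf 1$.

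We fix $R\ge1$. Unless stated otherwise, constants depend only on $R$, the dimension $n$ is large, and
$$\tfrac12\ln n\le d\le cn.$$
The small constant $c$ is chosen after all the others.

Outside $\mathcal D_k$, every vector $x$ with at most $k$ non-zero coordinates satisfies
$$\|Mx\|_\infty\ge\|x\|_\infty/k!.\tag{3.1}$$
Indeed, the columns in its support contain an invertible $\ell\times\ell$ submatrix, where $\ell=|\operatorname{supp}x|$. By Cramer's rule, the entries of its inverse are at most $(\ell-1)!$ in absolute value.

### 3.2. Two results of Litvak and Tikhomirov

**Lemma 3.1** ([LT, Corollary 3.7]). *For some $C_1\ge1$, the event $\mathcal E_{\rm nrm}=\{\|M-\mathbb EM\|\le C_1\sqrt d\}$ has probability at least $1-e^{-3Rd}$.*

On $\mathcal E_{\rm nrm}$, each row and column contains at most $\Delta:=4C_1^2d$ ones.

The next statement combines Theorems 2.1 and 2.2 of [LT], with growth function $t\mapsto bt$.

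**Theorem 3.2** ([LT]). *Fix $r\in(0,1)$ and $b\ge2$. Let $\mathcal V$ be the set of $z\in\mathbb R^n$ such that*

* *$z^*_{\lfloor rn\rfloor}=1$ and $z_i^*\le bn/i$ for all $i$;*
* *$\max_{i\in Q_2}z_i\le\min_{i\in Q_1}z_i-r^2$ for some sets $Q_1,Q_2$ of size at least $rn$.*

*There is $C=C(r,b,R)$ such that, for large $n$ and $\frac12\ln n\le d\le n/C$, the following holds with probability at least $1-e^{-2Rd}$. For every $z\in\mathcal V$ orthogonal to $M_2,\dots,M_n$, every integer $s\in[d/8,8d]$ and every $\tau\ge0$, a uniformly random $0/1$ vector $\xi$ with $s$ ones satisfies*
$$\mathbb P_\xi\{|\langle z,\xi\rangle|\le\tau\sqrt s\}\le C(\tau+e^{-2Rd}).$$

### 3.3. Resolvents

For $\eta\in(0,1]$ and $J\subset[n]$, set
$$G=\eta(X^\top X+\eta^2)^{-1},\qquad H=\eta(XX^\top+\eta^2)^{-1},\qquad H^J=\eta(X_{J^c}X_{J^c}^\top+\eta^2)^{-1}.$$
Let $g_j=G_{jj}$, $h_i=H_{ii}$ and $m=\frac1n\operatorname{tr}G=\frac1n\operatorname{tr}H$. The matrices $\eta G$ and $\eta H$ increase with $\eta$. In particular, $m(\eta)\le2m(2\eta)$.

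Minimizing a quadratic function and taking a Schur complement give
$$\langle H^Jw,w\rangle=\min_z\big(\eta\|z\|^2+\eta^{-1}\|w+X_{J^c}z\|^2\big),\tag{3.2}$$
$$(G_{JJ})^{-1}=\eta+X_J^\top H^JX_J.\tag{3.3}$$
For $J'\subset J$ we have
$$H\preceq H^{J'}\preceq H^J\preceq\eta^{-1},\qquad\operatorname{tr}H^J\le nm+|J|/\eta.\tag{3.4}$$
The trace bound holds because $H^J-H$ has rank at most $|J|$. By the Cauchy–Schwarz inequality,
$$x_j^2\le g_j\langle G^{-1}x,x\rangle=g_j\big(\eta\|x\|^2+\eta^{-1}\|Xx\|^2\big).\tag{3.5}$$

Let $X=\sum_l\sigma_lu_lv_l^\top$ be a singular value decomposition, and let $\Pi_\eta$ be the orthogonal projection onto $\operatorname{span}\{u_l:\sigma_l\le\eta\}$. When $M$ is invertible, the $j$-th row of $M^{-1}$ is
$$\rho_j=d^{-1/2}\sum_l\sigma_l^{-1}v_l(j)\,u_l.$$
Comparing eigenvalues gives
$$\Pi_\eta\preceq2\eta H,\qquad\|\rho_j-\Pi_\eta\rho_j\|^2\le\frac{2g_j}{d\eta}.\tag{3.6}$$

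### 3.4. Anti-concentration

In this subsection $B$ is a non-random positive semidefinite $n\times n$ matrix, and $I\subset[n]$ is a set on which $B_{ii}\ge\mu>0$. The $n\times k$ matrix $W$ has independent Bernoulli($p$) entries in the rows indexed by $I$. Its other entries are non-random.

**Lemma 3.3.** *Let $p\le1/2$, and let $y\in\mathbb R^k$ have at least $\ell\ge1$ coordinates of absolute value at least $1$. Then*
$$\mathbb P\big\{\|B^{1/2}Wy\|^2\le2^{-6}\mu\ell p|I|\big\}\le2\exp\big(-2^{-7}|I|\min(\ell p,\mu/\|B\|)\big).$$

*Proof.* We may assume $\mu|I|\ge4\|B\|$, since otherwise the bound exceeds $1$. Put $\theta=\min(\ell p,\mu/\|B\|)$ and $\lambda=\theta/(\ell p\mu)$, so that $\lambda\mu\le1$.

We begin with a Fourier representation, as in [TV1]. Let $\gamma$ be a standard Gaussian vector, and set
$$\zeta=\sqrt\lambda B^{1/2}\gamma,\qquad f(z)=\Big(\sum_{i\in I}\sin^2(z_i/2)\Big)^{1/2}.$$
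Let $J_1$ be a set of $\ell$ indices with $|y_j|\ge1$. Since $|q+pe^{\mathrm iu}|\le\exp(-p\sin^2(u/2))$,
$$\Phi:=\mathbb Ee^{-\lambda\|B^{1/2}Wy\|^2/2}=\mathbb Ee^{\mathrm i\langle\zeta,Wy\rangle}\le\mathbb E\prod_{j\in J_1}e^{-pf(y_j\zeta)^2}.$$
For $j\in J_1$, the vector $y_j\zeta$ is distributed as $\zeta+(y_j^2-1)^{1/2}\zeta'$, where $\zeta'$ is an independent copy of $\zeta$. Hölder's inequality and conditioning on $\zeta'$ therefore give
$$\Phi\le\sup_z\mathbb Ee^{-\ell pf(z+\zeta)^2}.$$

Fix $z$ and put $F=f(z+\zeta)$. As a function of $\gamma$, it has Lipschitz constant at most $\frac12\sqrt{\lambda\|B\|}$. Also,
$$\mathbb EF^2=\frac12\sum_{i\in I}\big(1-e^{-\lambda B_{ii}/2}\cos z_i\big)\ge\frac{\lambda\mu|I|}8.$$
The Gaussian Poincaré inequality gives $\operatorname{Var}F\le\lambda\|B\|/4$, so $(\mathbb EF)^2\ge\lambda\mu|I|/16$. By Gaussian concentration,
$$\mathbb P\{F\le\tfrac12\mathbb EF\}\le\exp\big(-\mu|I|/(32\|B\|)\big).$$
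On the complementary event, $\ell pF^2\ge\theta|I|/64$. Thus $\Phi\le2e^{-\theta|I|/64}$, and Markov's inequality finishes the proof. $\square$

For even $k$, define
$$\mathcal Y=\{y\in\mathbb R^k:\ \|y\|\le e^{\sqrt d},\ |y_j|\ge1\text{ for at least }k/2\text{ indices }j\}.$$

**Lemma 3.4.** *Fix $\beta\in(0,1]$, $\mu>0$ and an even $k$. Suppose that $|I|\ge\beta n/2$, that $\mu\le B_{ii}\le d$ on $I$, and that $\|B\|\le\mu/(kp)$. Then, for large $d$,*
$$\mathbb P\big\{\exists y\in\mathcal Y:\|B^{1/2}Wy\|^2\le2^{-10}\beta\mu kd\big\}\le\exp(-2^{-10}\beta kd).$$

*Proof.* Put $\tau^2=2^{-10}\beta\mu kd$. Write $W=W_0+W_1$, where $W_1$ consists of the rows in $I$, and define the non-random norm
$$\|y\|_*=\|B^{1/2}W_0y\|+d^2\|y\|.$$
With probability at least $1-e^{-8kd}$, the matrix $W_1$ has at most $8kd$ ones. In that case $\|B^{1/2}W_1y\|\le8kd^{3/2}\|y\|\le d^2\|y\|$, so $\|B^{1/2}Wy\|\le\|y\|_*$ for all $y$. Moreover, any $y\in\mathcal Y$ with $\|B^{1/2}Wy\|\le\tau$ then belongs to
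$$\{y\in\mathcal Y:\|y\|_*\le3d^2e^{\sqrt d}\}.$$
This set contains a $1$-net for $\|\cdot\|_*$ of size at most $e^{2k\sqrt d}$. Some point $y'$ of the net must satisfy $\|B^{1/2}Wy'\|\le\tau+1\le2\tau$. For each fixed $y'$, Lemma 3.3 with $\ell=k/2$ bounds the probability of this by $2\exp(-2^{-9}\beta kd)$. The union bound completes the proof. $\square$

## 4. Diagonal entries of the resolvent

Define the universal constants $A=2^{19}$, $C_0=30A$ and
$$(\beta_1,\mu_1)=\Big(\frac12,\frac1{40C_0}\Big),\quad(\beta_2,\mu_2)=\Big(\frac1{320A},\frac{C_0}2\Big),\quad L=\frac A{\beta_1\mu_1},\quad\varepsilon=2^{-11}\beta_2.$$
From now on $k$ is a fixed even integer with $\varepsilon k\ge3R$. Put $K=k/\mu_1$ and $\eta_0=Kp$. We take $c$ so small that $\eta_0\le1/12$ and $k\Delta\le n/2$.

**Proposition 4.1.** *With probability at least $1-e^{-2Rd}$, the event $\mathcal E_{\rm nrm}$ occurs, and either $\mathcal D_k$ occurs or both $M$ and $M^\top$ have the following properties at $\eta=\eta_0$.*

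*(a) $m\le C_0$ and $\max_jg_j\le d^3$.*

*(b) At most $k+3ne^{-\varepsilon d}$ of the numbers $g_j$ exceed $L$.*

*(c) If $d>n^{1/5}$, then $\langle H^JX_Jy,X_Jy\rangle\ge1/L$ whenever $|J|=k$ and $y\in\mathcal Y$.*

### 4.1. Lower bounds

**Lemma 4.2.** *Let $8C_1^2/n\le\eta\le1$. The probability that $\mathcal E_{\rm nrm}$ occurs and fewer than $n/2$ indices satisfy $g_j\ge1/(13(m+1))$ is at most $e^{-n\eta/8}$.*

*Proof.* Let $\ell=\lfloor n\eta/4\rfloor$. For $|J|=\ell$ and $j\in J$, put
$$\tau_J=\mathbb E\big[\langle H^JX_j,X_j\rangle\mid X_{J^c}\big]=\frac qn\operatorname{tr}H^J+\frac{p^2}d\langle H^J\mathbf 1,\mathbf 1\rangle.$$
Call $J$ *heavy* if $\langle H^JX_j,X_j\rangle>12\tau_J$ for all $j\in J$. By conditional independence and Markov's inequality, this has probability at most $12^{-\ell}$.

On $\mathcal E_{\rm nrm}$, apply (3.2) with $w=\mathbf 1$ and $z=-\sqrt d\,\mathbf 1_{J^c}/(p(n-\ell))$ to get
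$$\frac{p^2}d\langle H^J\mathbf 1,\mathbf 1\rangle\le\frac{\eta+C_1^2/\eta}{n-\ell}\le\frac13.$$
Together with (3.4), this gives $\tau_J\le m+1$.

If $g_j<1/(13(m+1))$, then (3.3) and (3.4) give $\langle H^JX_j,X_j\rangle>12(m+1)$ for all $J\ni j$. If more than $n/2$ indices have this property, then a proportion at least $4^{-\ell}$ of all $\ell$-sets is heavy. By Markov's inequality, this has probability at most $3^{-\ell}\le e^{-n\eta/8}$. $\square$

### 4.2. Upper bounds

Fix $\eta\in[\eta_0,1]$, and let $(\beta,\mu)$ be one of the two pairs above. Call a $k$-set $J$ *bad* if both of the following hold:

* at least $3\beta n/4$ diagonal entries of $H^J$ lie in $[\mu,d]$;
* $\langle H^JX_Jy,X_Jy\rangle\le2^{-10}\beta\mu k$ for some $y\in\mathcal Y$.

Call a set of columns *connected* if it can be ordered so that the support of each column after the first meets the support of an earlier one.

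**Lemma 4.3.** *With probability at least $1-2e^{-3Rd}$, there are at most $\binom nke^{-\varepsilon kd}$ bad sets, and none of them is connected.*

*Proof.* Condition on $X_{J^c}$. Let $I=\{i:H^J_{ii}\in[\mu,d]\}$, and condition also on the rows of $M_J$ outside $I$. Since $\|H^J\|\le1/\eta_0\le\mu/(kp)$, Lemma 3.4 gives $\mathbb P\{J\text{ is bad}\}\le e^{-2\varepsilon kd}$. The same bound holds conditionally on any $k$ prescribed rows of $M_J$, because we can remove them from $I$. By Markov's inequality, the first assertion fails with probability at most $e^{-\varepsilon kd}$.

If $J$ is connected, the bipartite graph of $M$ contains a tree whose vertices are $J$ and $a\le k-1$ rows. For each $a$ there are $O(n^{k+a})$ possible trees, and each is present with probability $p^{k+a-1}$. Conditioning on the rows of $M_J$ used by the tree, we bound the probability of a connected bad set by $O(nd^{2k}e^{-2\varepsilon kd})$. This is at most $e^{-\varepsilon kd}$, since $n\le e^{2d}$ and $\varepsilon k\ge3$. $\square$

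**Lemma 4.4.** *Assume that $\mathcal E_{\rm nrm}$ and the conclusion of Lemma 4.3 hold, and that $\mathcal D_k$ does not. Assume also that $m\le2C_0$ and that $h_i\ge\mu$ for at least $\beta n$ indices. Put $L_*=A/(\beta\mu)$ and $S=\{j:g_j>L_*\}$. Then every $k$-set satisfies the first condition for being bad, and*
$$\max_jg_j\le d^3,\qquad|S|\le\max(k,3ne^{-\varepsilon d}),\qquad\sum_{j\in S}g_j\le n.$$

*Proof.* By (3.4), at least $\beta n$ diagonal entries of $H^J$ are at least $\mu$, and at most $(2C_0+1)n/d$ exceed $d$. This proves the first assertion.

Suppose that $g_{j_1}=\max_jg_j>d^3$, and put $x=Ge_{j_1}/g_{j_1}$. Then $x_{j_1}=\|x\|_\infty=1$ and
$$\eta\|x\|^2+\eta^{-1}\|Xx\|^2=1/g_{j_1}<d^{-3}.$$
In particular, $\|Mx\|\le1/d$.

Let $J'\ni j_1$ have fewer than $k$ elements. By (3.1), some row $i$ satisfies $|(Mx_{J'})_i|\ge1/k!$. This row has a one in $J'$, and $|(Mx_{J'^c})_i|\ge1/(2\,k!)$. Hence it also has a one in a column $j\notin J'$ with $|x_j|\ge1/(2\,k!\Delta)$.

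Starting from $\{j_1\}$ and repeating this step, we obtain a connected $k$-set $J$ with $y:=2\,k!\Delta\,x_J\in\mathcal Y$. By (3.2),
$$\langle H^JX_Jy,X_Jy\rangle\le(2\,k!\Delta)^2d^{-3}=O(1/d).$$
So $J$ is bad, a contradiction. Thus $\max_jg_j\le d^3$.

Next let $J\subset S$ have size $k$, and let $\xi$ be a centered Gaussian vector with covariance $G_{JJ}$. By (3.3),
$$\mathbb E\langle H^JX_J\xi,X_J\xi\rangle\le k.$$
Also $\mathbb E\|\xi\|^2\le kd^3$ and $\mathbb P\{|\xi_j|<\sqrt{L_*}/10\}\le0.08$. By Markov's inequality, some realization has
$$\langle H^JX_J\xi,X_J\xi\rangle\le4k,\qquad\|\xi\|^2\le4kd^3,$$
and at least $k/2$ coordinates with $|\xi_j|\ge\sqrt{L_*}/10$. The vector $y=10\xi/\sqrt{L_*}$ shows that $J$ is bad, because $400/L_*\le2^{-10}\beta\mu$.

Consequently, if $|S|\ge k$, then $(|S|/k)^k\le(en/k)^ke^{-\varepsilon kd}$. This bounds $|S|$. Finally,
$$\sum_{j\in S}g_j\le\max(k/\eta,\ 3nd^3e^{-\varepsilon d})\le n.\qquad\square$$

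### 4.3. Proof of Proposition 4.1

Consider the $O(d)$ scales $\eta=2^i\eta_0\le1$, $i\ge0$. With probability at least $1-e^{-2Rd}$, the event $\mathcal E_{\rm nrm}$ occurs and the exceptional events of Lemmas 4.2 and 4.3 are avoided at all these scales, for both pairs $(\beta,\mu)$ and for both $M$ and $M^\top$. Assume this, and assume that $\mathcal D_k$ fails.

We prove $m\le C_0$ by descending induction on the scale. At the largest scale, $m\le1/\eta\le2$.

Suppose that $m(2\eta)\le C_0$, so that $m=m(\eta)\le2C_0$. By Lemma 4.2 for $M^\top$, at least $n/2$ of the $h_i$ are at least $\mu_1$. Lemma 4.4 then shows that the $g_j$ exceeding $L=80AC_0$ have sum at most $n$.

Assume that $m>C_0$, and let $\beta'$ be the proportion of indices with $g_j\ge C_0/2$. Then
$$C_0<m\le C_0/2+\beta'L+1,$$
so $\beta'\ge C_0/(4L)=\beta_2$. We may therefore apply Lemma 4.4 to $M^\top$ with the pair $(\beta_2,\mu_2)$. Since $G$ and $H$ have the same trace, it gives
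$$m\le\frac A{\beta_2\mu_2}+1=\frac{640A^2}{C_0}+1<C_0.$$
This contradiction completes the induction.

Lemma 4.4 at $\eta_0$, with the pair $(\beta_1,\mu_1)$, now gives (a) and (b). If $d>n^{1/5}$, then $\binom nke^{-\varepsilon kd}<1$, so there are no bad sets. Every $k$-set satisfies the first condition for being bad, and hence violates the second. This gives (c). $\square$

## 5. Almost null vectors

Let $J(x)$ index the $k$ largest coordinates of $x$ in absolute value, with ties broken by index. Put $T(x)=\|x_{J(x)^c}\|$.

A unit vector $x$ is *$\kappa$-spread* if at least $\kappa n$ of its coordinates are $\ge\kappa/\sqrt n$ and at least $\kappa n$ are $\le-\kappa/\sqrt n$. It is *weakly $\kappa$-spread* if $T(x)\ge\kappa/\sqrt n$ and the same holds with thresholds $\pm\kappa T(x)/\sqrt n$. For large $n$, a $\kappa$-spread vector has $\kappa^{3/2}\le T(x)\le1$, so it is weakly $\kappa$-spread.

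For a matrix $B$, let $\omega(B)$ be the minimum of $\|Bx\|$ over unit vectors with at most $k$ non-zero coordinates. Call $M$ *regular* if either $d\le n^{1/5}$ or $\min(\omega(M),\omega(M^\top))\ge\sqrt d/2$.

**Theorem 5.1.** *There are $\kappa>0$ and an event $\mathcal G\subset\mathcal E_{\rm nrm}$, with $\mathbb P(\mathcal G^c\setminus\mathcal D_k)\le2e^{-2Rd}$, on which both $M$ and $M^\top$ satisfy (a)–(c) of Proposition 4.1 and the following.*

*(i) If $M$ is regular, then every unit vector with $\|Xx\|\le\eta_0$ is $\kappa$-spread.*

*(ii) If $d>n^{1/5}$, then every unit vector with $\|Mx\|\le1/n$ is weakly $\kappa$-spread.*

The net argument we need is a variant of one in [BR1]. That paper is also the source of the idea of subtracting rows to remove the mean.

**Lemma 5.2.** *Given $C_3\ge1$, there are $\alpha,c_1\in(0,1)$ such that the following holds. Let $\mathcal C$ be the set of $x$ with $T(x)=1$, $\|x\|\le n$ and $\|x_{J(x)^c}\|_1\le\alpha\sqrt n$ for which*
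$$\|x_U\|\ge T(x)/2\quad\text{and}\quad\|x_U\|_\infty\le C_3\sqrt p\,T(x)\qquad\text{for some }U\subset J(x)^c.\tag{5.1}$$
*Then $\mathbb P\big(\mathcal E_{\rm nrm}\cap\{\exists x\in\mathcal C:\|Xx\|<c_1\}\big)\le e^{-c_1n}$.*

*Proof.* Let the $i$-th row of $D$ be the difference of rows $2i-1$ and $2i$ of $M$, for $i\le n/2$. Then $\|Dx\|\le\sqrt2\|Mx\|$, and $\|D\|\le C_1\sqrt{2d}$ on $\mathcal E_{\rm nrm}$.

Fix $x\in\mathcal C$ and put $\xi=(Dx_U)_i$. We have
$$\mathbb E\xi^2=2pq\|x_U\|^2\ge p/4,\qquad\mathbb E\xi^4\le3(\mathbb E\xi^2)^2+C_3^2p\,\mathbb E\xi^2.$$
The variable $(Dx_{U^c})_i$ is symmetric and independent of $\xi$. The Paley–Zygmund inequality therefore gives
$$\mathbb P\{|(Dx)_i|\ge\sqrt p/4\}\ge b:=(12+16C_3^2)^{-1}.$$
By Chernoff's inequality, $\|Dx\|\ge\sqrt{bd}/9$ with probability at least $1-e^{-bn/20}$.

Put $\delta=\alpha^{1/4}$. At most $\alpha n$ coordinates of $x_{J(x)^c}$ exceed $(\alpha n)^{-1/2}$ in absolute value. By the $\ell_1$ bound, the remaining ones have Euclidean norm at most $\delta$. Thus $\mathcal C$ is covered by at most
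$$\binom nk(3n/\delta)^k\binom n{\lfloor\alpha n\rfloor}(3/\delta)^{\alpha n}$$
balls of radius $3\delta$, and it contains a $6\delta$-net of at most this size. Choose $\alpha$ so small that this number is at most $e^{bn/40}$ for large $n$, and that $6\sqrt2C_1\delta\le\sqrt b/18$. A union bound over the net, followed by approximation, proves the lemma. $\square$

*Proof of Theorem 5.1.* Work outside $\mathcal D_k$, on the event of Proposition 4.1. Let $x$ be as in (i) or (ii), and write $J=J(x)$ and $T=T(x)$.

*Step 1: a lower bound on $T$.* Put $a=p\sum_{j\notin J}x_j$. Then
$$Mx_J+a\mathbf 1=Mx-(M-\mathbb EM)x_{J^c}.$$
Since $k\Delta\le n/2$, at least half of the coordinates of $Mx_J$ vanish. Hence
$$\max\big(|a|\sqrt n,\ \|Mx_J\|\big)\le3\big(\|Mx\|+C_1\sqrt d\,T\big).\tag{5.2}$$

We claim that, for a constant $C_2\ge1$, we have $T\ge1/C_2$ in case (i) and $T\ge1/(C_2\sqrt d)$ in case (ii).

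Suppose first that $d>n^{1/5}$. In case (i), (5.2) and regularity give $\|x_J\|\le6(\eta_0+C_1T)$. In case (ii), (5.2) and (3.1) give $\|x_J\|\le3\,k!\sqrt k\,(1/n+C_1\sqrt d\,T)$. Both claims follow from $1\le\|x_J\|+T$.

If $d\le n^{1/5}$, let $S'=J\cup\{j:g_j(\eta_0)>L\}$. By (3.5), $x_j^2\le2\eta_0g_j$, so
$$\|x_{S'}\|^2\le2\eta_0d^3(2k+3ne^{-\varepsilon d})=O(d^4/n+d^4e^{-\varepsilon d})\le\tfrac12.\tag{5.3}$$
This proves the claim. In all cases it follows that
$$\|Xx\|\le C_2\eta_0T,\qquad\|x\|\le C_2\sqrt d\,T.\tag{5.4}$$

*Step 2: $x$ satisfies (5.1).* If $d\le n^{1/5}$, take $U=S'^c$ and use (5.3), together with $x_j^2\le2KLp$ on $U$.

If $d>n^{1/5}$, take $U=J^c$, so that $\|x_U\|_\infty\le x_k^*$. We may assume $x_k^*>\sqrt p\,T$. By (5.4), the vector $x_J/x_k^*$ then has norm at most $C_2\sqrt n$, so it belongs to $\mathcal Y$. Property (c), (3.2) and (5.4) give
$$(x_k^*)^2/L\le\eta_0T^2+\eta_0^{-1}\|Xx\|^2\le(1+C_2^2)Kp\,T^2.$$
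In either case (5.1) holds with a constant $C_3$.

*Step 3: conclusion.* Define $\mathcal G$ by further excluding the events of Lemma 5.2 for $M$ and $M^\top$. For small $c$ we have $2e^{-c_1n}\le e^{-2Rd}$ and $C_2\eta_0<c_1$. By (5.4), the vector $x/T$ cannot belong to $\mathcal C$, and therefore
$$\|x_{J^c}\|_1>\alpha\sqrt n\,T.$$
On the other hand, (5.2) gives $|\sum_{j\notin J}x_j|=O(\sqrt{n/d}\,T)$. So the positive and negative parts of $x_{J^c}$ each have $\ell_1$ norm at least $\alpha\sqrt n\,T/3$. By the Cauchy–Schwarz inequality, each has at least $\alpha^2n/36$ coordinates of size at least $\alpha T/(6\sqrt n)$. The theorem follows with $\kappa=\alpha^2/(36C_2)$. $\square$

## 6. Proof of the main theorem

Let $Y_j$ be a unit vector orthogonal to all columns other than $M_j$, chosen as a function of those columns. Put
$$\delta_j=|\langle Y_j,M_j\rangle|=\|M^\top Y_j\|.$$
Call $M_j$ *typical* if it has between $d/8$ and $8d$ ones. Let $\mathcal F_j(\tau)$ be the event that $M_j$ is typical, $Y_j$ is weakly $\kappa/2$-spread, and $\delta_j\le\tau\sqrt p\,T(Y_j)$.

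**Lemma 6.1.** *If an event $\mathcal A$ is determined by the columns other than $M_j$, then*
$$\mathbb P(\mathcal A\cap\mathcal F_j(\tau))\le C\tau\,\mathbb P(\mathcal A)+Ce^{-2Rd},\qquad\tau\ge0.$$

*Proof.* Let $r=\kappa/2$, let $x$ be weakly $r$-spread, and put $a=x^*_{\lfloor rn\rfloor}$. Then
$$r^2/n\le rT(x)/\sqrt n\le a\le2T(x)/\sqrt{rn}.$$
The vector $z=x/a$ satisfies $z_i^*\le n/r^2$ for $i\le2k$, and $z_i^*\le r^{-1}\sqrt{2n/i}$ for $i>2k$. It has two sets of at least $rn$ coordinates separated by $r^{3/2}$. Thus $z\in\mathcal V$, with $b=2k/r^2$.

Take $x=Y_j$. If $M_j$ has $s$ ones, then $\mathcal F_j(\tau)$ implies $|\langle z,M_j\rangle|\le\tau\sqrt{8s}/r$. Condition on the other columns and on $s$, and apply Theorem 3.2. $\square$

*Proof of Theorem 1.2.* If $d<\frac12\ln n$, then $\mathbb P(\mathcal D_k^c)\le\exp(-nq^n)\le e^{-Rd}$. We may therefore work under our standing assumptions, with $t\le1$.

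Each column is atypical with probability at most $2/d$. By Hoeffding's inequality, more than $\kappa n/2$ columns are atypical with probability at most $e^{-\kappa^2n/8}\le e^{-2Rd}$.

Let $\mathcal E$ be the event that $\mathcal G$ holds, at most $\kappa n/2$ columns are atypical, and $s_{\min}(M)\le t\sqrt{p/n}$. It suffices to prove $\mathbb P(\mathcal E)\le C(t+e^{-2Rd})$. On $\mathcal E$, take a unit vector $v$ with $\|Mv\|=s_{\min}(M)$. Then
$$|v_j|\delta_j=|\langle Y_j,Mv\rangle|\le s_{\min}(M)\le t\sqrt{p/n}.\tag{6.1}$$

*Case 1: $M$ is regular.* The vector $v$ is $\kappa$-spread. Hence at least $\kappa n$ indices $j$ satisfy $|v_j|\ge\kappa/\sqrt n$ and $g_j(\eta_0)\le L$ and have $M_j$ typical. For such $j$, (6.1) gives $\delta_j\le t\sqrt p/\kappa$.

If $M$ is singular, then $\delta_j=0$, and $Y_j$ is $\kappa$-spread by Theorem 5.1 for $M^\top$. Otherwise $Y_j=\pm\delta_j\rho_j$, and (3.6) gives
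$$\|Y_j-\Pi_{\eta_0}Y_j\|^2\le\frac{2L\delta_j^2}{d\eta_0}=O(1/d).$$
All unit vectors in the range of $\Pi_{\eta_0}$ are $\kappa$-spread. A perturbation of norm $O(d^{-1/2})$ moves only $O(n/d)$ coordinates by more than $\kappa/(2\sqrt n)$. Hence $Y_j$ is $\kappa/2$-spread, and $T(Y_j)\ge(\kappa/2)^{3/2}$.

Thus at least $\kappa n$ of the events $\mathcal F_j(Ct)$ occur. By Markov's inequality and Lemma 6.1, Case 1 has probability $O(t+e^{-2Rd})$.

*Case 2: $M$ is not regular.* Here $d>n^{1/5}$. Let $\mathcal A_j$ be the event that $M_{\{j\}^c}$ or its transpose has $\omega<\sqrt d/2$. Since $M$ is not regular, $\mathcal A_j$ holds for all but at most $k$ indices $j$.

Consider a set of $k$ columns and one column in it. The number of rows in which only that column has a one is binomial with mean at least $d/2$. It is below $d/4$ with probability at most $e^{-d/16}$. If all these numbers are at least $d/4$, then $\omega\ge\sqrt d/2$. The same argument applies to the transposes and to $M_{\{j\}^c}$, so
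$$\mathbb P\{M\text{ is not regular}\},\ \mathbb P(\mathcal A_j)\ \le\ 2kn^ke^{-d/16}\le n^{-2}.\tag{6.2}$$
This settles the case $t\ge n^{-2}$.

If $t<n^{-2}$, then $v$ is weakly $\kappa$-spread, so $|v_j|\ge\kappa^2/n$ for at least $2\kappa n$ indices. For these, (6.1) gives $\delta_j\le t\sqrt d/\kappa^2\le1/n$. By Theorem 5.1(ii), $Y_j$ is weakly $\kappa$-spread. Hence at least $\kappa n$ of the events $\mathcal A_j\cap\mathcal F_j(tn/\kappa^3)$ occur. By Markov's inequality, Lemma 6.1 and (6.2), this has probability $O(t+e^{-2Rd})$. $\square$

*Proof of Theorem 1.1.* If $d\le0.6\ln n$, then $\mathbb P(\mathcal Z)\to1$ uniformly, and (1.1) is trivial. Otherwise apply Theorem 1.2 with $R=3$.

Consider a minimal dependent set of $\ell$ columns, where $2\le\ell\le k$. The corresponding submatrix has at least $\ell-1$ non-zero rows, and no row with exactly one $1$. For small $c$, such a set exists with probability at most
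$$\binom n\ell\binom n{\ell-1}(\ell p)^{2\ell-2}(1-\ell pq^{\ell-1})^{n-\ell+1}\le ne^{-0.9\ell d}.\tag{6.3}$$
Hence $\mathbb P(\mathcal D_k\setminus\mathcal Z)\le2kne^{-1.8d}$. Both this quantity and $e^{-3d}$ are $o(\mathbb P(\mathcal Z))$, because $\mathbb P(\mathcal Z)\ge\frac12\min(1,ne^{-1.1d})$. This proves (1.1).

Now assume $d-\ln n\to\infty$. A minimal dependent pair consists of two equal non-zero columns or two equal non-zero rows. The expected number of such pairs is
$$\Lambda=n(n-1)\big((p^2+q^2)^n-q^{2n}\big)\ge(n-1)d^2q^{2n}\ge ne^{-2.2d}.$$
Theorem 1.2 with $t=0$, and (6.3) for $\ell\ge3$, give
$$\mathbb P\{M\text{ is singular}\}\le\mathbb P(\mathcal Z)+\Lambda+2kne^{-2.7d}+e^{-3d}=\mathbb P(\mathcal Z)+(1+o(1))\Lambda.$$

For the lower bound, condition on $M_1=M_2=w\ne0$. The remaining $n\times(n-2)$ matrix has a zero row or column, two equal rows or columns, or a column equal to $w$, with probability at most
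$$3nq^{n-2}+n^2(1-2pq)^{n-2}=o(1).$$
Here we used that $dq-\ln n\to\infty$. Outside this event, $\mathcal Z$ fails and the first two columns form the only equal pair. Summing the resulting disjoint events over all pairs of columns and all pairs of rows gives
$$\mathbb P(\{M\text{ is singular}\}\setminus\mathcal Z)\ge(1-o(1))\Lambda.\qquad\square$$

## 7. The limiting distribution

Take $R=3$ and assume $d-\ln n\to\infty$. By Section 6, with probability $1-o(1)$ the event $\mathcal G$ holds and $M$ is regular and invertible. We write $O_P(1)$ for a tight sequence and $o_P(1)$ for a sequence tending to zero in probability.

**Lemma 7.1.** *There are $L',c_2>0$ such that the following holds for $8C_1^2\le\theta\le d$ and $\eta=\theta/n$. The probability that $\mathcal G$ holds, $M$ is regular, and more than $ne^{-c_2\theta}$ of the $g_j(\eta)$ exceed $L'$ is at most $3e^{-c_2\theta}$. The same is true of the $h_i(\eta)$.*

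*Proof.* Outside the exceptional event of Lemma 4.2 we have $m(m+1)\ge1/26$, so $m(\eta)\ge1/30$. Write
$$H=\sum_l\frac\eta{\sigma_l^2+\eta^2}\,u_lu_l^\top.$$
The terms with $\sigma_l>\eta_0$ have total trace at most $2\eta n\,m(\eta_0)/\eta_0\le2C_0n/K\le n/60$. The other terms therefore have total trace at least $n/60$, and their vectors $u_l$ are $\kappa$-spread.

It follows that $\sum_{i\notin I}h_i\ge\kappa^3n/60$ whenever $|I|<\kappa n$. So at least $\kappa n$ of the $h_i$ are at least $\mu:=\kappa^3/60$. By (3.4), the same holds for the diagonal of every $H^{\{j\}}$.

Put $L'=64/(\kappa\mu)$. By (3.3) and Lemma 3.3 for a single column, the probability that $H^{\{j\}}$ has this property and $g_j>L'$ is at most $2e^{-\kappa\mu\theta/128}$. Markov's inequality gives the result with $c_2=\kappa\mu/256$. The argument for the $h_i$ is symmetric. $\square$

*Proof of Theorem 1.3.* We follow the sampling and projection scheme of [TV2].

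*Step 1: the rows of the inverse.* If $s_{\min}(M)\ge t\sqrt{p/n}$ and $0<t\le1\le\theta$, the formula for $\rho_j$ gives
$$p\|\rho_j\|^2\le2\theta t^{-2}g_j(\theta/n).$$
Taking $\theta=Kd$ shows that $p\|\rho_j\|^2\le2Kd^4/t^2$ for all $j$ on $\mathcal G$.

Fix a large $\theta_1$, and apply Lemma 7.1 to all $\theta=2^i\theta_1\le d$. By Theorem 1.1, outside an event of probability $Ct+Ce^{-c_2\theta_1}+o(1)$ we obtain
$$\frac{p^2}n\sum_j\|\rho_j\|^4\le\frac C{t^4}\Big(\theta_1^2+\sum_\theta\theta^2e^{-c_2\theta}+d^8e^{-c_2d/2}\Big).$$
Since $t$ and $\theta_1$ are arbitrary, the left side is $O_P(1)$. By exchangeability, $p\|\rho_j\|^2=O_P(1)$ for each fixed $j$.

*Step 2: sampling.* For a uniformly random $N$-subset $J$ of $[n]$,
$$\mathbb E_J\Big\|\frac1N\sum_{j\in J}\rho_j\rho_j^\top-\frac1n\sum_{j=1}^n\rho_j\rho_j^\top\Big\|_{\rm HS}^2\le\frac1{Nn}\sum_j\|\rho_j\|^4.$$
The second average has operator norm $1/(ns_{\min}(M)^2)$. Put $\Xi_{n,N}=\frac{pq}N\|\sum_{j\le N}\rho_j\rho_j^\top\|$. By Step 1 and exchangeability, for every $a>0$,
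$$\lim_{N\to\infty}\limsup_{n\to\infty}\mathbb P\Big\{\Big|\Xi_{n,N}-\frac{pq}{ns_{\min}(M)^2}\Big|>a\Big\}=0.\tag{7.1}$$

*Step 3: a central limit theorem.* Fix $N$ and let $J=[N]$. Choose, as a function of $M_{J^c}$, an $n\times N$ matrix $V$ with orthonormal columns and $V^\top M_{J^c}=0$. When $M$ is invertible, the matrix with rows $\rho_1,\dots,\rho_N$ equals $(V^\top M_J)^{-1}V^\top$. Therefore
$$\Xi_{n,N}=\frac1N\|(Z_n+\nu_n\mathbf 1^\top)^{-1}\|^2,\qquad Z_n=\frac{V^\top(M_J-\mathbb EM_J)}{\sqrt{pq}},\qquad\nu_n=\sqrt{p/q}\,V^\top\mathbf 1.$$
On $\mathcal E_{\rm nrm}$, the identity $V^\top M\mathbf 1_{J^c}=0$ gives $\|\nu_n\|\le3C_1$. Also $\mathbb E\|Z_n\|_{\rm HS}^2=N^2$. So each column of $V$ is a linear combination of the vectors $\sqrt p\,\rho_j$, $j\le N$, with $O_P(1)$ coefficients.

Take $\eta=\sqrt d/n$. By (3.6), Lemma 7.1 and exchangeability,
$$p\|\rho_j-\Pi_\eta\rho_j\|^2\le2g_j(\eta)/\sqrt d=o_P(1),\qquad p(\Pi_\eta\rho_j)_i^2\le2\eta h_i(\eta)\cdot p\|\rho_j\|^2.$$
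If $h_i(\eta)\le L'$, then $\eta h_i(\eta)\le L'p/\sqrt d$. With probability $1-o(1)$ there are at most $ne^{-c_2\sqrt d}$ other indices, and each satisfies $\eta h_i(\eta)\le\eta_0h_i(\eta_0)\le Kd^4/n$.

Thus each column $w$ of $V$ can be written as $w'+w''$, with $\|w'\|_\infty/\sqrt p=o_P(1)$ and $\|w''\|=o_P(1)$. Consequently,
$$\sum_{i:\,|w_i|>a\sqrt p}w_i^2=o_P(1)\qquad\text{for every }a>0.$$
This is Lindeberg's condition for the entries of $Z_n$, conditionally on $V$. Since $V$ is independent of $M_J$, the conditional law of $Z_n$ converges in probability to that of an $N\times N$ standard Gaussian matrix $Z$. Every subsequential limit law of $\Xi_{n,N}$ is therefore a mixture, over $\nu\in\mathbb R^N$, of the laws of $\frac1N\|(Z+\nu\mathbf 1^\top)^{-1}\|^2$.

*Step 4: removing the mean.* By rotation invariance on the right, we may replace $Z+\nu\mathbf 1^\top$ by $Z+\sqrt N\nu e_1^\top$. By rotation invariance on the left, the law of its singular values depends on the first column only through its length. We may therefore replace it by the matrix $Z'$ obtained from $Z$ by multiplying the first column by
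$$\lambda=\|Ze_1+\sqrt N\nu\|/\|Ze_1\|.$$
Projecting onto $\nu^\perp$ shows that $\mathbb P\{\lambda\ge1/2\}\to1$ as $N\to\infty$, uniformly in $\nu$. On this event,
$$\|Z'^{-1}-Z^{-1}\|\le\|e_1^\top Z^{-1}\|.$$
The right side is distributed as the reciprocal of the absolute value of a standard normal variable. Hence $(\|Z'^{-1}\|-\|Z^{-1}\|)/\sqrt N\to0$ in probability, uniformly in $\nu$.

Edelman's theorem [E] states that $\mathbb P\{\sqrt N\,s_{\min}(Z)\le t\}\to1-e^{-t-t^2/2}$. Combining it with Step 3 and (7.1) proves the theorem. $\square$

## 8. Open questions

Theorem 1.3 identifies the distribution for fixed $t$. For very small $t$, our estimate leaves the constant undetermined.

**Problem 8.1.** After replacing $\sqrt{p/n}$ by $\sqrt{pq/n}$, does (1.1) hold with $C=1+o(1)$?

Section 4 uses the absence of small dependent sets, so it gives no information about the typical matrix below the invertibility threshold.

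**Problem 8.2.** For $pn=a\ln n$ with fixed $a\in(0,1)$, determine the order of the smallest non-zero singular value of $M_n$.
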